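\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Inseparable leaves of polynomial foliations]
{Inseparable leaves of nonsingular polynomial foliations of the real plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider foliations of the real plane defined by polynomial vector fields
without zeros. A problem going back to Markus (1972) asks for the maximum number
$s(n)$ of inseparable leaves of such a foliation in degree $n$. It is known that
$2n-1\le s(n)\le 2n$ for $n\ge4$. We prove that $s(n)=2n$ for every $n\ge4$. The
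upper bound is a count of contacts between the foliation and lines in the real
projective plane. We construct explicit vector fields which leave no contact
unused, and for which no leaf is counted twice. One family covers the even
degrees, a second covers the odd degrees from seven on, and degree five is
treated separately.
\end{abstract}

\subjclass[2020]{34C05, 34C08, 37C10, 57R30}
\keywords{Polynomial foliations, inseparable leaves, real projective plane,
contacts with lines, the maximum number}
\maketitle
\tableofcontents

\section{Introduction}

The global theory of planar polynomial differential systems
\begin{equation}\label{system}
\dot x=P(x,y),\qquad \dot y=Q(x,y)\qquad
\Bigl(\mathcal X=P\frac{\partial}{\partial x}+Q\frac{\partial}{\partial y}\Bigr)
\end{equation}
began with Poincar\'e \cite{Poincare}, who extended such a system to infinity in
order to follow its unbounded orbits. Here $P,Q\in\R[x,y]$, and
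$n=\max\{\deg P,\deg Q\}$ is the \emph{degree} of $\mathcal X$. The vector field
is called \emph{nonsingular}, or \emph{chordal}, if $P$ and $Q$ have no common
real zero. In this case every orbit goes to infinity in both directions, and the
orbits are the leaves of a foliation of $\R^2$.

Kaplan \cite{Kaplan} classified the foliations of the plane topologically. Their
complexity is measured by the \emph{inseparable leaves}, that is, by the points
at which the space of leaves is not Hausdorff. Markus \cite{Markus} began the
classification of polynomial foliations and showed that the number of inseparable
leaves is bounded in terms of the degree. His work raises the following problem:
\emph{determine the maximum number $s(n)$ of inseparable leaves of a nonsingular
polynomial vector field of degree $n$.}

Muller \cite{Muller} and Schecter and Singer \cite{SS} proved that $s(n)\le2n$,
and \cite{SS} contains examples with $2n-4$ inseparable leaves for even $n\ge4$.
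Quadratic systems were classified in \cite{GSL}, where one finds $s(2)=3$. Jarque
and Llibre \cite{JL} obtained further bounds, and we refer to their paper for the
degrees $n\le3$, which are not treated here. The best lower bound known to us is
$s(n)\ge2n-1$ for $n\ge4$, due to Braun and Fernandes \cite{BF}. This leaves two
possible values in each degree $n\ge4$.

Contacts with lines play a role in the work of Gan, He and Xiao \cite{GHX} on limit
cycles of foliations of $\mathbb{RP}^2$. They use the fact that a non-invariant
line has a bounded number of contacts with the foliation, both to control the
shape of leaves and to force lines with too many contacts to be invariant. The same
count applies at infinity. It yields the bound $2n$, and it shows that an extremal
vector field cannot waste any contact. It also explains the main obstacle. When
many contacts are concentrated at one point at infinity, a line through that
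point is forced to be invariant. Both ends of this line may then be counted,
although they belong to a single leaf. In all our examples the axis $x=0$ is
invariant, and we arrange that at most one of its ends is counted.

The purpose of this paper is to prove that \emph{$s(n)=2n$ for every $n\ge4$}.
The upper bound is the one of \cite{Muller,SS}, and the examples are new. Like
the earlier lower bounds, they are obtained by prescribing the behavior of the
foliation at infinity. The examples of even degree have a polynomial first
integral and are close in spirit to those of \cite{BF}. In odd degree we also use
Duff's method of rotated vector fields \cite{Duff}.

The paper is organized as follows. In Section~2 we recall the contact bound and
describe three local models at infinity which produce inseparable leaves. In
Section~3 we show that a rotation of the vector field breaks connections between
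their ends. In Section~4 we construct the examples and prove the main theorem.
The proof of the upper bound is recalled in Appendix~A.

\section{Inseparable leaves and contacts at infinity}

In this section we first recall the definition of inseparable leaves and the
upper bound for their number. We then introduce the charts in which our examples
will be studied. For the local phase portraits of hyperbolic and semi-hyperbolic
singular points we refer to \cite[Chapter~2]{DLA}.

\subsection{Contacts with lines and the upper bound}

Let $\mathcal X$ be nonsingular. By the Poincar\'e--Bendixson theorem each leaf
is a properly embedded line. It has two \emph{ends}: the \emph{outgoing} end,
along which it leaves infinity, and the \emph{incoming} end, along which it
returns there.

\begin{definition}[Inseparable leaves]
Two distinct leaves $L$ and $L'$ are \emph{inseparable} if, for all arcs $T$ and
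$T'$ transversal to the foliation and passing through points of $L$ and $L'$
respectively, some leaf meets both $T$ and $T'$. A leaf is called inseparable if
it is inseparable from some other leaf.
\end{definition}

Write a line as $y=c$ in suitable affine coordinates. It is invariant if
$Q(\cdot,c)\equiv0$. Otherwise its finite \emph{contacts} with $\mathcal X$ are
the real zeros of $Q(\cdot,c)$, and we regard its point at infinity as a contact
of multiplicity $n-\deg Q(\cdot,c)$. Thus a non-invariant line has at most $n$
contacts in $\mathbb{RP}^2$; compare \cite{LinsNeto} and \cite[Section~2]{GHX}.
This count leads to the following theorem.

\begin{theorem}[\cite{Muller,SS}]\label{upper}
A nonsingular polynomial vector field of degree $n$ has at most $2n$ inseparable
leaves.
\end{theorem}

\begin{remark}[The loss of a leaf]
The proof, recalled in Appendix~A, shows that there are at most $n$ hyperbolic
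sectors at infinity, each bounded by two ends. The Hamiltonian field of $x+x^2y$
has degree two and two such sectors. It has only three inseparable leaves, namely
the components of $x(1+xy)=0$, because both ends of the invariant axis $x=0$
bound a sector. This is the coincidence that we have to avoid.
\end{remark}

\subsection{Charts at infinity and paired ends}

\begin{definition}[Chart at infinity]
A \emph{chart at infinity} for $\mathcal X$ consists of an open set
$U\subset\R^2$, the intersection $E$ of $U$ with a coordinate axis, an analytic
embedding $\varphi:U\setminus E\to\R^2$ which tends to infinity at every point of
$E$, and an analytic vector field $Z$ on $U$ such that $\varphi_*Z$ is the
product of $\mathcal X$ and a nowhere vanishing function.
\end{definition}

Throughout the paper we write
\[
u=xy,\qquad w=1/y,\qquad z=1/x .
\]
The coordinates $(u,w)$ and $(u,z)$ are obtained by blowing up twice the points
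at infinity of the two axes. The curve $E$ is $w=0$ in the first case and $z=0$
in the second. It need not be invariant under $Z$.

A separatrix of $Z$ which is transversal to $E$ at a singular point determines an
end of a leaf of $\mathcal X$. We call two ends \emph{paired} if they arise in
one of the ways listed in the next proposition.

\begin{proposition}[Local models]\label{models}
Let $\mathcal X$ be nonsingular, and consider a chart at infinity.
\begin{itemize}
\item[(a)] Suppose that $Z$ has a hyperbolic saddle on $E$ and that neither
eigendirection is tangent to $E$. Then, on each side of $E$, the two separatrices
form a pair.
\item[(b)] Suppose that $Z$ has a semi-hyperbolic saddle-node on $E$ and that
neither eigendirection is tangent to $E$. Then the central separatrix between its
two hyperbolic sectors, together with the strong separatrix on the same side of
$E$, forms a pair.
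\item[(c)] Suppose that $E$ is invariant and contains a segment with no singular
point in its interior. Suppose that, on a given side of $E$, each endpoint has a
hyperbolic sector bounded by the segment and by a separatrix transversal to $E$.
Then these two separatrices form a pair.
\end{itemize}
In each case one end of the pair is incoming and the other is outgoing. If they
belong to distinct leaves, these leaves are inseparable.
\end{proposition}

\begin{proof}
In (a) and (b) the two separatrices bound a hyperbolic sector of $Z$ which, near
the singular point, lies on one side of $E$. In (c) the two hyperbolic sectors
are joined by a flow box along the segment. In all cases an orbit of $Z$ which
starts on the appropriate side of one separatrix, and close enough to it, passes
as close as we wish to the other without meeting $E$. Its image under $\varphi$
is an arc of a leaf. Transversals at other points of the two leaves are reached
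by following the flow.
\end{proof}

By Theorem~\ref{upper} and Proposition~\ref{models}, to prove that $s(n)=2n$ it
suffices to find a nonsingular vector field of degree $n$ with $n$ pairs whose
$2n$ ends belong to $2n$ different leaves.

\section{Rotated vector fields and connections between ends}

In this section we give a criterion which prevents two ends from lying on the
same leaf. It is Duff's monotonicity argument \cite{Duff}, stated for singular
points at infinity.

\begin{definition}[Isolating cone]
Let $q\in E$ be a singular point in a chart at infinity, and let $(\xi_1,\xi_2)$
be affine coordinates centered at $q$. The set
\[
C=\{0<\xi_1\le\delta,\ |\xi_2|\le\delta'\xi_1\}
\]
is an \emph{isolating cone} if it is disjoint from $E$, the function $Z\xi_1$ has
no zero on it, and exactly one orbit tends to $q$ within $C$, this orbit being a
graph over $0<\xi_1\le\delta$.
\end{definition}

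Each separatrix of a hyperbolic saddle which is transversal to $E$ has an
isolating cone. The cone remains isolating under small perturbations of $Z$ which
fix $q$.

\begin{proposition}\label{rotation}
Let $\mathcal X$ and $\mathcal X'$ be nonsingular, and let $H$ be an open
half-plane invariant under both. Suppose that $\det(\mathcal X,\mathcal X')$ does
not change sign in $H$, and does not vanish identically on any arc of a leaf of
either field in $H$. Let $C_1$ and $C_2$ be cones with disjoint images in $H$.
Suppose that each is isolating for both fields, with the same direction of
motion. Then the two ends determined by $C_1$ and $C_2$ lie on a single leaf for
at most one of the two fields.
\end{proposition}

\begin{proof}
Suppose that leaves $\gamma$ of $\mathcal X$ and $\gamma'$ of $\mathcal X'$ both
run from $C_1$ to $C_2$. We may assume that $\det(\mathcal X,\mathcal X')\ge0$. A
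local first integral of either field is strictly monotone along the orbits of the
other. Hence an orbit of $\mathcal X'$ can meet $\gamma$ only by crossing it from
right to left, and an orbit of $\mathcal X$ can meet $\gamma'$ only by crossing
it from left to right. In particular $\gamma$ and $\gamma'$ meet at most once.

Suppose that $\gamma'$ starts on the right of $\gamma$. After shortening $C_1$,
the two leaves meet it in disjoint graphs. The region $W$ between these graphs
lies on the right of $\gamma$ and on the left of $\gamma'$. A backward orbit of
$\mathcal X$ starting in $W$ can cross neither graph, and $\xi_1$ decreases along
it. It therefore tends to the vertex of $C_1$. This contradicts the uniqueness in
the definition of an isolating cone.

Thus $\gamma'$ starts on the left of $\gamma$, and so it stays there. The same
argument in reversed time, applied to $C_2$, shows that $\gamma'$ ends on the
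right of $\gamma$. This is a contradiction.
\end{proof}

\section{The maximum number of inseparable leaves}

In this section we prove our main result.

\begin{theorem}\label{main}
For every $n\ge4$ there is a nonsingular polynomial vector field of degree $n$
with exactly $2n$ inseparable leaves. Consequently $s(n)=2n$ for all $n\ge4$.
\end{theorem}

We treat in turn the even degrees, the odd degrees $n\ge7$, and degree five. Each
time we check that the vector field has no zeros, exhibit $n$ pairs of ends, and
show that no leaf contains two of these ends.

\subsection{Vector fields of even degree}

Let $n=2m$ with $m\ge2$. Define polynomials $A$ and $K$ by
\[
A(u)=(u-1)^2\prod_{j=1}^{m-2}\Bigl(u+j+\frac12\Bigr),\qquad
K'(u)=\prod_{j=0}^{m-1}(u+j),\qquad K(0)=0 .
\]
Since $u^2$ divides $K$, we can write
\[
F=x^2A(u)+K(u)=x^2g,\qquad g=A(u)+y^2\,\frac{K(u)}{u^2},
\]
where $g$ is a polynomial of degree $2m$ in $(x,y)$. Consider
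\begin{equation}\label{even}
(P,Q)=\frac1x(-F_y,F_x)=(-xg_y,\ 2g+xg_x).
\end{equation}
This vector field has degree $2m$, and $F$ is a first integral.

\begin{proposition}\label{prop-even}
The vector field \eqref{even} is nonsingular and has $2n$ inseparable leaves.
\end{proposition}

\begin{proof}
On the axis $x=0$ we have $P=0$ and $Q=2A(0)+K''(0)y^2>0$. For $x\ne0$ we use
$(x,u)$ as coordinates. A zero of the field is then a solution of
\[
A(u)=0,\qquad x^2A'(u)+K'(u)=0 .
\]
At $u=1$ we have $A'=0$ and $K'>0$. At $u=-j-\frac12$ both $A'$ and $K'$ have the
sign of $(-1)^{j-1}$. Hence there are no zeros.

In the coordinates $(u,w)$ we have $F=K(u)+u^2w^2A(u)$, and we take for $Z$ the
Hamiltonian field of this function. For $1\le j\le m-1$ the point $(-j,0)$ is a
critical point of $F$. The numbers $K''(-j)$ and $A(-j)$ have the signs of
$(-1)^j$ and $(-1)^{j-1}$. So the point is a saddle whose eigendirections are
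transversal to $w=0$. Proposition~\ref{models}(a) gives $2m-2$ pairs. Along the
four ends at $(-j,0)$ we have $u\to-j$ and $F=K(-j)$.

Next put $v=x(u-1)$ and $A=(u-1)^2A_1$. In the coordinates $(v,z)$ we have
$u=1+vz$ and
\[
F=v^2A_1(1+vz)+K(1+vz)=K(1)+A_1(1)v^2+K'(1)vz+\cdots,
\]
where $A_1(1)>0$ and $K'(1)>0$. The origin is a saddle whose eigendirections are
transversal to $z=0$, and we get two more pairs. Two of their ends lie on $v=0$,
one on each branch of the hyperbola $xy=1$. The other two satisfy $vz<0$, so that
$u<1$, $u\to1$ and $F=K(1)$ along them.

It remains to show that these $2n$ ends lie on different leaves. Each branch of
$xy=1$ is a leaf and carries just one of them. Since $\dot u=2xA(u)$, along any
other leaf under consideration $u$ is strictly monotone and avoids the zeros of
$A$. The limits of $u$ at the two ends of such a leaf are therefore different,
and no zero of $A$ lies strictly between them. Among the numbers
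$1,-1,-2,\dots,-(m-1)$, only the limits $1$ and $-1$ meet this requirement. But
\[
K(1)-K(-1)=\int_0^1u\Bigl(\prod_{j=1}^{m-1}(j+u)-\prod_{j=1}^{m-1}(j-u)\Bigr)du>0,
\]
so the corresponding ends lie on different levels of $F$.
\end{proof}

\subsection{Vector fields of odd degree at least seven}

Let $n=2m+1$ with $m\ge3$. We use the following polynomials of degree $m-1$:
\[
B(u)=(-1)^m\prod_{j=0}^{m-2}(u+j),\qquad p(u)=(1+u)\prod_{j=1}^{m-2}(j-u),
\]\[
r(u)=\begin{cases}(1+u^2)^{(m-1)/2}, & m\text{ odd},\\[2pt]
(\tfrac32-u)(1+u^2)^{(m-2)/2}, & m\text{ even}.\end{cases}
\]
For $\e>0$ and $\lambda\in\R$ put
\[
f=p(u)+y\,r(u),\qquad b=\e y^2B(u)-x^2p(u)+y\,r(u),
\]
and define $\mathcal X_\lambda=(P,Q)$ by
\begin{equation}\label{odd}
\omega_\lambda=Q\,dx-P\,dy=(b+\lambda f)\,du+f\,dx .
\end{equation}
As $du=y\,dx+x\,dy$, this vector field has degree $2m+1$. The axis $x=0$ is
invariant, since $x$ divides $P$.

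\begin{lemma}\label{odd-nonsingular}
If $\e$ and $|\lambda|$ are small enough, then $\mathcal X_\lambda$ is
nonsingular.
\end{lemma}

\begin{proof}
On the axis we have
\[
Q(0,y)=r(0)y^2+(1+\lambda y)\bigl(p(0)+r(0)y\bigr).
\]
Since $0<r(0)<4p(0)$, this is positive for all $y$ when $|\lambda|$ is small.

At a zero with $x\ne0$ we have $f=b=0$. The polynomials $p$ and $r$ have no
common real root, so $r\ne0$ and $y=-p/r$. Moreover $p\neq0$, for otherwise
$y=0$, hence $u=0$, whereas $p(0)\ne0$. Thus $x=-ur/p$ and
\[
p\,r^2\,b=\e p^3B-N,\qquad N=u^2r^4+p^2r^2 .
\]
The polynomial $N$ has larger degree than $p^3B$. It is positive on $\R$, except
at $u=\frac32$ when $m$ is even, and there $p<0<B$. Hence $p^3B/N$ is bounded
above, and $\e p^3B-N<0$ on $\R$ for small $\e$. So $b\ne0$, a contradiction.
\end{proof}

We fix such an $\e$.

\begin{lemma}\label{odd-pairs}
For small $|\lambda|$ the vector field $\mathcal X_\lambda$ has $n$ pairs of
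ends. Exactly one of these $2n$ ends lies on the axis $x=0$.
\end{lemma}

\begin{proof}
In the coordinates $(u,w)$, where $x=uw$, we have
\[
w^2\omega_\lambda=\bigl(\e B+(1+\lambda)rw+O(w^2)\bigr)du+uw(r+pw)\,dw .
\]
So we may take for $Z$ the field
\begin{equation}\label{chartA}
u'=uw(r+pw),\qquad w'=-\e B-(1+\lambda)rw+O(w^2).
\end{equation}
Its singular points on $w=0$ are the roots of $B$. These roots are simple, so the
direction of $w=0$ is never an eigendirection. At a root $c\ne0$ the Jacobian
determinant is $\e c\,r(c)B'(c)$. Here $c=-j$, $r(c)>0$, and $B'(c)$ has the sign
of $(-1)^{m+j}$. We thus have a saddle exactly when $j\equiv m\pmod2$. This gives
$(m-1)/2$ saddles for odd $m$ and $(m-2)/2$ saddles for even $m$.

At the origin the eigenvalues of \eqref{chartA} are $0$ and $-(1+\lambda)r(0)$.
The strong invariant curve is $u=0$, which is the axis $x=0$. On a center
manifold we have
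\[
w=-\frac{\e B'(0)}{(1+\lambda)r(0)}\,u+O(u^2),\qquad
u'=-\frac{\e B'(0)}{1+\lambda}\,u^2+O(u^3).
\]
The origin is therefore a saddle-node as in Proposition~\ref{models}(b). It gives
one pair, with one end on the axis.

In the coordinates $(u,z)$, where $y=uz$, we have
\[
-z^2\omega_\lambda=\bigl(p+O(z^2)\bigr)du+(p+urz)\,dz ,
\]
and we take for $Z$ the field
\[
u'=p+urz,\qquad z'=-p+O(z^2).
\]
Its singular points on $z=0$ are the roots $c$ of $p$. The direction of $z=0$ is
not an eigendirection, and the Jacobian determinant is $c\,r(c)p'(c)$. We have
$p'(-1)>0$, and $p'(j)$ has the sign of $(-1)^j$. For odd $m$ the saddles are
$c=-1$ and the odd $c\in[1,m-2]$, and there are $(m+1)/2$ of them. For even $m$
they are $c=\pm1$ and the even $c\in[2,m-2]$, and there are $(m+2)/2$ of them.

In both cases the two charts contain $m$ saddles altogether. By
Proposition~\ref{models}(a) they give $2m$ pairs, and none of these ends lies on
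the axis.
\end{proof}

\begin{proposition}\label{prop-odd}
For all but finitely many $\lambda$ in a neighborhood of $0$, the vector field
\eqref{odd} has $2n$ inseparable leaves.
\end{proposition}

\begin{proof}
The axis carries only one of the ends in Lemma~\ref{odd-pairs}. Each of the other
ends has an isolating cone which serves for all small $\lambda$, with the same
direction of motion. This is clear for the saddles. For the saddle-node, take a
narrow cone around the central direction on the side of the two hyperbolic
sectors. There the central separatrix is the only orbit tending to the origin,
and $u'\ne0$ by \eqref{chartA}. We choose the cones so small that their images
are pairwise disjoint and miss the axis.

The half-planes $x>0$ and $x<0$ are invariant, and
\[
\omega_\lambda\wedge\omega_{\lambda'}=(\lambda'-\lambda)\,xf^2\,dx\wedge dy .
\]
No arc of a leaf in $x\neq0$ is contained in $f=0$. Indeed, by \eqref{odd} the
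function $u$ would be constant on it, and $f=0$ meets each level of $u$ in at
most one point with $x\ne0$. By Proposition~\ref{rotation}, two given ends lie on
the same leaf for at most one small value of $\lambda$. After excluding finitely
many values, the $2n$ ends lie on $2n$ different leaves.
\end{proof}

\subsection{Vector fields of degree five}

The preceding construction needs $m\ge3$. In degree five we distribute the pairs
among three points at infinity, in the directions $y=x$, $y=-x$ and $x=0$.

Let $a$ be large and $\e$ small, and set
\[
k=\frac25,\qquad b=\frac{1+2k}{a},\qquad \mu=a+b,\qquad c=\e(1-a^2),\qquad
\zeta=y^2-x^2-a .
\]
We first choose $a$, and then $\e$ depending on $a$. Consider the vector field
$\mathcal Y_\e=(P,Q)$ of degree five given by
\begin{equation}\label{five}
\begin{aligned}
P&=x^2(y+bx)\zeta-x^2(x+by)+\e x^2(a\zeta-1)-\mu x,\\
Q&=xy(y+bx)\zeta-xy(x+by)+\e xy(a\zeta-1)\\
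 &\qquad-\mu x\zeta-(1+k)x(\zeta^2-1)+c .
\end{aligned}
\end{equation}
On the axis $x=0$ we have $P=0$ and $Q=c$. For $x\ne0$ put $s=y/x$ and
$\theta=\zeta-s$, and recall that $z=1/x$. Then
\begin{equation}\label{relation}
s^2-1=z^2(a+\zeta).
\end{equation}
From $\dot s=(xQ-yP)/x^2$, $\dot\zeta=2(yQ-xP)$ and $ab=1+2k$ we obtain
\begin{align}
\dot x&=x^3\bigl[s\zeta-1+b\theta-\mu z^2+\e z(a\zeta-1)\bigr],\label{xdot}\\
\dot s&=-\mu\theta-(1+k)(\zeta^2-1)+cz,\label{sdot}\\
\dot\zeta&=2x^2\bigl[(b-ks)\theta^2-2k(s^2-1)\theta-(b+ks)(s^2-1)\notag\\
&\qquad\qquad+\e z\bigl((a^2-1)\theta+a(\zeta^2-1)\bigr)\bigr].\label{zetadot}
\end{align}

For $\sigma=\pm1$ we introduce coordinates $(\rho,\tau)$ by
\[
s=\sigma\sqrt{1+\rho^2},\qquad \zeta=s+\rho\tau,\qquad
z=\frac{\rho}{\sqrt{a+\zeta}} .
\]
They define a chart at infinity around any bounded segment of $\rho=0$. We take
$Z=z^2\mathcal Y_\e/\rho$. Equations \eqref{sdot} and \eqref{zetadot}, together
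with the identity $\sigma\mu+2+2k=(a+\sigma)(\sigma+b)$, show that $Z$ is
\begin{equation}\label{diagonal}
\begin{aligned}
\rho'&=-\rho\bigl[(\sigma+b)\tau+O(\rho)+O(\e)\bigr],\\
\tau'&=\Bigl(\frac\sigma5+3b\Bigr)\tau^2-\Bigl(\frac{4\sigma}5+2b\Bigr)
+O(\rho)+O(\e).
\end{aligned}
\end{equation}
For fixed $a$ this field is analytic in $(\rho,\tau,\e)$. For $\e=0$ it is also
analytic in $1/a$ near $1/a=0$.

\begin{lemma}\label{five-nonsingular}
If $a$ is large and $\e\ne0$ is small, then $\mathcal Y_\e$ is nonsingular.
\end{lemma}

\begin{proof}
There is no zero on the axis, since $c\ne0$. At a zero with $x\ne0$, the
right-hand sides of \eqref{xdot} and \eqref{sdot} vanish. Put
\[
\gamma=\frac{1+k}{\mu},\qquad \eta=1+\gamma(\zeta-b).
\]
Solving the second equation for $s$ and substituting in the first, we get
\begin{equation}\label{zeros}
\begin{aligned}
s&=\zeta+\gamma(\zeta^2-1)-cz/\mu,\\
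\mu z^2&=(\zeta^2-1)\eta+\e z(a\zeta-1)-cz(\zeta-b)/\mu .
\end{aligned}
\end{equation}

Suppose first that $\e=0$. Then $\zeta^2\ne1$, and
$s^2-1=(\zeta^2-1)\bigl((\eta+b\gamma)^2-\gamma^2\bigr)$. Since
$a+\zeta=(k+\eta)/\gamma$, relation \eqref{relation} becomes
\[
k\eta^2-\bigl(k-2(1+k)b\gamma\bigr)\eta-(1+k)\gamma^2(1-b^2)=0 .
\]
As $a\to\infty$, both $b$ and $\gamma$ have exact order $1/a$. One root is
$\eta=1+O(a^{-2})$, and it gives $\zeta=O(1/a)$. The other root is negative, and
it gives $\zeta<b-1/\gamma<-1$. In both cases $\mu z^2=(\zeta^2-1)\eta<0$, which
is impossible. So $\mathcal Y_0$ has no zero off the axis.

Now fix $a$, and suppose that zeros off the axis exist for a sequence $\e\to0$.
By \eqref{zeros} we have $z=O(1+|\zeta|^{3/2})$. If $|\zeta|\to\infty$ along a
subsequence, then $s\sim\gamma\zeta^2$ and $z^2\sim\gamma\zeta^3/\mu$. Relation
\eqref{relation} then forces $\gamma\mu=1$, whereas $\gamma\mu=1+k$. Hence we may
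assume that $(z,s,\zeta)$ converges. By the case $\e=0$ the limit has $z=0$, and
then \eqref{zeros} shows that it is $(0,\sigma,\sigma)$ with $\sigma=\pm1$.

In the corresponding coordinates $(\rho,\tau)$ we have $\rho\to0$, and the
equation $\dot s=0$ reads
\[
\bigl(\mu+(1+k)(2s+\theta)\bigr)\tau=\frac{c}{\sqrt{a+\zeta}}-(1+k)\rho .
\]
Thus $\tau\to0$. But $\tau'\ne0$ near $\rho=\tau=\e=0$ by \eqref{diagonal}, a
contradiction.
\end{proof}

\begin{lemma}\label{five-pairs}
If $a$ is large and $\e\ne0$ is small, then $\mathcal Y_\e$ has five pairs of
ends. Along the ends of four of them $y/x\to\pm1$. The outgoing end of the fifth
lies on the axis $x=0$, and along its incoming end $xy^3\to-5\mu$.
\end{lemma}

\begin{proof}
For $\e=0$ and $1/a=0$, the field \eqref{diagonal} has exactly two singular
points on the invariant line $\rho=0$, namely $\tau=\pm2$. Their eigenvalues are
$\pm4\sigma/5$ along this line and $\mp2\sigma$ across it. They are hyperbolic
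saddles, and they persist for large $a$ and small $\e$.
Proposition~\ref{models}(c) gives one pair for each sign of $\sigma$ and each
sign of $\rho$.

In the coordinates $(v,w)$, where $v=xy^3$, the field \eqref{five} extends
analytically to $w=0$:
\[
\dot v=-v\Bigl(\mu+\frac v5+O(w)\Bigr),\qquad
\dot w=w\Bigl(\frac25v-cw+O(vw)\Bigr).
\]
The singular points on $w=0$ are $v=-5\mu$ and $v=0$. The first is a saddle, with
eigenvalue $\mu$ along $w=0$ and $-2\mu$ across it. At the second the eigenvalue
along $w=0$ is $-\mu$, and $\dot w=-cw^2$ on the invariant line $v=0$. So it is a
saddle-node whose hyperbolic sectors lie on the side $cw<0$.
Proposition~\ref{models}(c), applied on this side, gives the fifth pair.
\end{proof}

To exclude connections we follow the outgoing ends. The four saddle separatrices
of \eqref{diagonal} that leave infinity are also defined when $\e=0$, and we
begin with this case.

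\begin{lemma}\label{five-axis}
If $a$ is large and $\e=0$, then each of these four separatrices tends in forward
time to a point of the axis $x=0$.
\end{lemma}

\begin{proof}
In each half-plane $\pm x>0$ we use the coordinates $(\zeta,s)$ in the region
$|s|>1$. By \eqref{relation}, \eqref{sdot} and \eqref{zetadot}, the field
$z^2\mathcal Y_0$ is analytic in $1/a$ on bounded sets. For $1/a=0$ it is
\begin{equation}\label{limit}
\zeta'=-2k\bigl(s(\zeta^2+1)-2\zeta\bigr),\qquad s'=(s^2-1)(s-\zeta).
\end{equation}
This system is invariant under $(\zeta,s)\mapsto(-\zeta,-s)$, so it suffices to
consider $\sigma=1$. The outgoing separatrix of \eqref{limit} starts at
$\zeta=s=1$ and enters the region $s>\max\{1,\zeta\}$. There $\xi=-\zeta$ and $s$
both increase, and
\[
\frac{ds}{d\xi}=\frac{(s^2-1)(s+\xi)}{2k\bigl(s(\xi^2+1)+2\xi\bigr)} .
\]

We claim that $s$ becomes infinite at a finite value of $\xi$. Otherwise $s(\xi)$
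is defined for all $\xi\ge0$, where $s(\xi^2+1)+2\xi\le s(\xi+1)^2$. Hence
\[
\frac{d}{d\xi}\log(s^2-1)\ge\frac{s+\xi}{k(\xi+1)^2}\ge\frac{5}{2(\xi+1)},
\]
and so $s\ge C(\xi+1)^{5/4}$ for some $C>0$. For large $\xi$ we also have
\[
-\frac{d}{d\xi}\frac1s\ge\frac54\,\frac{1-s^{-2}}{(\xi+1)^2}\ge\frac1{(\xi+1)^2}.
\]
Integrating from $\xi$ to infinity gives $s\le\xi+1$. The two estimates are
incompatible, and the claim follows.

Write $S=1/s$. By \eqref{sdot} and \eqref{zetadot}, the slope $dS/d\xi$ is
analytic in $(S,\xi,1/a)$ near each point $(0,\xi_0,0)$. At such a point it
equals $-1/(2k(\xi_0^2+1))\ne0$. By \eqref{diagonal} the separatrix depends
continuously on $1/a$. So for large $a$ it still reaches $S=0$ at a finite value
$\zeta_0>-a$ of $\zeta$. Along it, $x^2=(a+\zeta)/(s^2-1)\to0$ and
$y^2\to a+\zeta_0$.
\end{proof}

\begin{proposition}\label{prop-five}
If $a$ is large and $\e\ne0$ is small, then the vector field \eqref{five} has ten
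inseparable leaves.
\end{proposition}

\begin{proof}
Fix a large $a$. Put $V=|x|(1+y^2)^2$ and $\Omega=\{V<\kappa\}$, where
$0<\kappa<1$. By \eqref{five}, on $\Omega$ we have
\[
P/x=-\mu+O(\kappa),\qquad Q=c+O(V),
\]
uniformly for $|\e|\le1$. Therefore, if $\kappa$ and $\e$ are small,
\[
\dot V=V\Bigl(\frac Px+\frac{4yQ}{1+y^2}\Bigr)\le-\frac\mu2\,V
\qquad\text{on }\Omega .
\]
So $\Omega$ is forward invariant, and $V\to0$ along its orbits. For $\e\neq0$ it
follows that $Q\to c\neq0$. Hence $|y|\to\infty$, $x\to0$ and $xy^3\to0$ along
these orbits. By Lemma~\ref{five-pairs}, none of them has one of our five
incoming ends.

The axis lies in $\Omega$. For $\e=0$ the other four outgoing separatrices enter
the open set $\Omega$, by Lemma~\ref{five-axis}. They depend continuously on
$\e$, so the same holds for small $\e$. Thus no leaf carries both one of our five
outgoing ends and one of our five incoming ends. Since a leaf has only one end of
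each kind, the ten ends lie on ten different leaves.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Propositions~\ref{prop-even}, \ref{prop-odd} and~\ref{prop-five} give a
nonsingular vector field of degree $n$ with at least $2n$ inseparable leaves for
even $n\ge4$, for odd $n\ge7$, and for $n=5$. By Theorem~\ref{upper} no
nonsingular vector field of degree $n$ has more.
\end{proof}

\appendix
\section{Proof of Theorem \ref{upper}}

We recall the argument of \cite{Muller,SS}, phrased in terms of contacts with
lines. It rests on the following classical facts; see \cite{DLA,SS}. On the
sphere $\R^2\cup\{\infty\}$, the point $\infty$ is the only singular point of the
foliation. Its neighborhood decomposes into $e$ elliptic sectors, $h$ hyperbolic
sectors and finitely many parabolic sectors. Its index is two, so $e=h+2$. Every
inseparable leaf bounds a hyperbolic sector, so there are at most $2h$ of them.
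Finally, the boundary of a sufficiently large rectangle contains, in each
elliptic and in each hyperbolic sector, a point where a leaf touches it without
crossing. It is therefore enough to find large rectangles with at most $2n+2$
such points.

Let $P_n$ and $Q_n$ be the homogeneous parts of degree $n$. After a linear change
of coordinates, $P_n(1,0)\ne0$. If $Q\equiv0$, the leaves are parallel lines and
there is nothing to prove. Otherwise choose a large $M$ such that the lines
$y=\pm M$ are not invariant. Consider the rectangle $|x|\le R$, $|y|\le M$, with
$R$ much larger than $M$. Its vertical sides are transversal to the foliation.

If $Q_n(1,0)\ne0$, each horizontal side has at most $n$ contacts. The product
$PQ$ has the same sign at the four corners, so exactly two corners are touching
points. If $Q_n(1,0)=0$, each of the lines $y=\pm M$ has a contact at infinity.
Then each horizontal side has at most $n-1$ contacts, and there are four corners.
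In both cases $2h+2=e+h\le2n+2$, and so $h\le n$. \qed

\begin{thebibliography}{99}

\bibitem{BF}
F.~Braun and F.~Fernandes.
\newblock \emph{On Reeb components of nonsingular polynomial differential systems
on the real plane.}
\newblock Journal of Differential Equations, 320:469--478, 2022.

\bibitem{Duff}
G.~F.~D.~Duff.
\newblock \emph{Limit-cycles and rotated vector fields.}
\newblock Annals of Mathematics, 57:15--31, 1953.

\bibitem{DLA}
F.~Dumortier, J.~Llibre, and J.~C.~Art\'es.
\newblock \emph{Qualitative theory of planar differential systems.}
\newblock Universitext. Springer-Verlag, Berlin, 2006.

\bibitem{GHX}
T.~Gan, H.~He, and D.~Xiao.
\newblock \emph{Limit cycles of singular algebraic foliations on the real
projective plane.}
\newblock Preprint, arXiv:2611.04245, 2026.

\bibitem{GSL}
A.~Gasull, L.~R.~Sheng, and J.~Llibre.
\newblock \emph{Chordal quadratic systems.}
\newblock Rocky Mountain Journal of Mathematics, 16:751--782, 1986.

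\bibitem{JL}
X.~Jarque and J.~Llibre.
\newblock \emph{Polynomial foliations of $\mathbb R^2$.}
\newblock Pacific Journal of Mathematics, 197(1):53--72, 2001.

\bibitem{Kaplan}
W.~Kaplan.
\newblock \emph{Regular curve-families filling the plane, I and II.}
\newblock Duke Mathematical Journal, 7:154--185, 1940; 8:11--46, 1941.

\bibitem{LinsNeto}
A.~Lins Neto.
\newblock \emph{Algebraic solutions of polynomial differential equations and
foliations in dimension two.}
\newblock In \emph{Holomorphic Dynamics}, Lecture Notes in Mathematics,
Vol.~1345, pp.~192--232. Springer-Verlag, Berlin, 1988.

\bibitem{Markus}
L.~Markus.
\newblock \emph{Topological types of polynomial differential equations.}
\newblock Transactions of the American Mathematical Society, 171:157--178, 1972.

\bibitem{Muller}
M.-P.~Muller.
\newblock \emph{Quelques propri\'et\'es des feuilletages polynomiaux du plan.}
\newblock Bolet\'in de la Sociedad Matem\'atica Mexicana, 21:6--14, 1976.

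\bibitem{Poincare}
H.~Poincar\'e.
\newblock \emph{M\'emoire sur les courbes d\'efinies par une \'equation
diff\'erentielle.}
\newblock Journal de Math\'ematiques Pures et Appliqu\'ees, s\'erie 3,
7:375--422, 1881; 8:251--296, 1882.

\bibitem{SS}
S.~Schecter and M.~F.~Singer.
\newblock \emph{Planar polynomial foliations.}
\newblock Proceedings of the American Mathematical Society, 79:649--656, 1980.

\end{thebibliography}
\end{document}
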